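\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,fullpage,booktabs}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMbar}{\overline{\mathcal{M}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tti}{\mathtt{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\MB}{MB}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\title[On The Minimal Length Conjecture]{On The Minimal Length Conjecture For Calabi--Yau Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

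\begin{document}

\begin{abstract}
Aspinwall, Greene, and Morrison proposed that analytic continuation of the mirror map assigns non-negative areas to every point of the stringy K\"ahler moduli space of a Calabi--Yau $3$-fold, and that these areas cannot all be small. Allowing the path of continuation to depend on the point, we prove the first assertion for simply connected toric hypersurfaces of any Picard rank, and the second away from maximal degenerations. For complete intersections in projective space we show that, with the standard branch cut, the infimum of the area of a line is $\frac12\cot(\pi/d)$, where $d$ is the largest degree. For four quadrics in $\PP^7$ we show that the second assertion is false for every choice of paths. The proofs use Mellin--Barnes integrals and the dynamics of the monodromy group.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Calabi--Yau manifold and let $\cM$ be its stringy K\"ahler moduli space. Near the large radius limit, the mirror map attaches to each point of $\cM$ a class $t=B+\tti J\in H^2(X;\CC)$. The class $J$ is K\"ahler there, and gives each curve $C\subset X$ a positive area $J\cdot C$. Since $t$ is a ratio of periods, it can be continued to the rest of $\cM$, including the Landau--Ginzburg and hybrid phases. This paper is about the values which the areas take there.

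For the quintic, Candelas, de la Ossa, Green, and Parkes \cite{CDGP} found a fundamental domain in the $t$-plane which stays away from the real axis. Aspinwall, Greene, and Morrison \cite{AGM} continued $t$ along the curves joining the limit points of a five-parameter toric hypersurface, and proposed a general picture with two parts. The first is \emph{positivity}: every point of $\cM$ has non-negative areas on some smooth birational model of $X$. The second is the existence of a \emph{minimal length}: individual areas may vanish, but they cannot all be small together. They describe positivity as strongly indicated by their work but not fully proven.

Further examples were computed by Aspinwall \cite{Aspinwall} and Greene--Kanter \cite{GK}. Krattenthaler and Rivoal \cite{KR} studied the continuation of hypergeometric mirror maps and found their limits at infinity. For the non-compact space $K_{\PP^2}$, Bayer and Macr\`\i\ \cite{BM} proved inequalities between periods on a whole fundamental domain. We know of no earlier general result on either assertion in higher Picard rank.

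We treat three classes of examples:
\begin{enumerate}
\item[(I)] simply connected Calabi--Yau $3$-folds which are hypersurfaces in toric varieties, and their analogues in every odd dimension;
\item[(II)] Calabi--Yau complete intersections in projective space, of dimension at least $2$;
\item[(III)] the intersection of four quadrics in $\PP^7$.
\end{enumerate}
The results are as follows.
\medskip
\begin{center}
\begin{tabular}{@{}cccc@{}}\toprule
Example & positivity & minimal length & Theorem\\ \midrule
I & holds & holds away from maximal degenerations & \ref{thm:I}\\
II & holds & holds if some degree exceeds $2$ & \ref{thm:II}\\
III & holds & fails & \ref{thm:III}\\ \bottomrule
\end{tabular}
\end{center}
\medskip
In Example~I we can make $J$ ample on $X$ itself, so no change of birational model is needed. In Example~II the infimum of the area over the standard fundamental domain is its value at the non-geometric limit point, as anticipated in \cite{AGM}. In Example~III the area tends to zero at that point \emph{uniformly over all branches} of the mirror map. Thus a general minimal length theorem has to make an exception for maximal degenerations.

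\subsection*{A Note on Paths}
The mirror map is multivalued. In \cite{AGM} branches are chosen by cutting rational curves in the boundary of $\cM$, and when $\dim\cM>1$ this does not determine a branch at a general point. We therefore read the conjecture as asserting that a suitable branch exists at each point. Example~II proves more, since it uses the standard cut. In Example~I the branches are not canonical, and we do not show that they fit together over a connected fundamental domain. We also leave open the minimal length assertion near the maximal degenerations of toric hypersurfaces.

\subsection*{Conventions}
We write $\tti=\sqrt{-1}$, and $\pt$ for the class of a point. Classes of top degree are identified with their integrals. As in \cite{AGM}, for a toric hypersurface we vary only the K\"ahler parameters which come from the ambient space.

\subsection*{Outline of the Paper}
The conjecture is formulated in Section~\ref{sec:statement}. Section~\ref{sec:theory} deduces positivity, with a uniform bound, from two properties of the monodromy. Sections~\ref{sec:I}--\ref{sec:III} contain the three examples. The last two do not depend on Section~\ref{sec:theory}.

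\section{Statement of the Conjecture}\label{sec:statement}

\subsection*{General Setup}
Let $X$ be a smooth projective Calabi--Yau $n$-fold. Let $H=H^0\oplus H^2\oplus\dots\oplus H^{2n}$ be a subalgebra of $H^\bullet(X;\RR)$ which is generated by divisor classes, contains an ample class and $\td(X)$, and has non-degenerate Poincar\'e pairing. Put
\[
\chi(a)=\int_X a\,\td(X),\qquad \langle a,b\rangle=\chi(a^\vee b),
\]
where $a^\vee=(-1)^ka$ for $a\in H^{2k}$. When $n$ is odd, $\langle\cdot,\cdot\rangle$ is a symplectic form on $H$.

\subsection*{Periods and Areas}
The mirror of $X$ gives a polarized integral variation of Hodge structure over a smooth connected quasi-projective variety $\cM$. It has weight $n$, Hodge types $(p,q)$ with $p,q\geq0$, and $h^{n,0}=1$. Its real fiber at a base point is identified with the dual of $H$. A generator of $F^n$ is then an $\RR$-linear map
\[
Z\colon H\to\CC ,
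\]
defined up to scale and multivalued on $\cM$. If $Z$ is one branch at a point, the others are $Z\circ\gamma$, where $\gamma$ runs over the monodromy group $\Gamma\subset GL(H)$. The \emph{mirror map} $t=B+\tti J\in H^2\otimes\CC$ is defined, wherever $Z(\pt)\neq0$, by
\begin{equation}\label{eq:t}
t\cdot c=-\frac{Z(c)}{Z(\pt)},\qquad c\in H^{2n-2}.
\end{equation}
We use the same formula to define $J(Z)$ for any linear map $Z\colon H\to\CC$ with $Z(\pt)\ne0$.

\subsection*{Maximal Degenerations}
Let $\cMbar$ be a smooth compactification of $\cM$ with simple normal crossing boundary. At a point of $\cMbar$ lying on $r$ boundary components, let $N_1,\dots,N_r$ be the logarithms of the unipotent parts of the local monodromies. We call the point a \emph{maximal degeneration} if $(N_1+\dots+N_r)^n\neq0$. Large radius limits are maximal degenerations. Landau--Ginzburg points, where the local monodromy is finite, are not.

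\subsection*{The Conjecture}
Recall that the N\'eron--Severi spaces of birational Calabi--Yau manifolds are canonically identified.

\begin{conj}[Aspinwall--Greene--Morrison {\cite[\S1, \S6]{AGM}}]\label{conj}\
\begin{itemize}
\item[(a)] At every point of $\cM$ there is a branch of the mirror map such that $J$ is nef on some smooth Calabi--Yau birational model of $X$.
\item[(b)] These branches can be chosen so that $J$ avoids a fixed neighbourhood of $0\in H^2$.
\end{itemize}
\end{conj}

\section{General Theory}\label{sec:theory}

Throughout this section $n\geq3$ is odd, and we assume:
\begin{itemize}
\item[(A)] $\Gamma$ contains multiplication by $e^L$ for all $L$ in a lattice $\Lambda$ of full rank in $H^2$;
\item[(B)] $\Gamma$ contains the transvection $T(a)=a-\kappa\,\chi(a)\,1$, for some $\kappa\neq0$.
\end{itemize}
These are the large radius and conifold monodromies. Call $Z\colon H\to\CC$ \emph{non-real} if it is surjective, that is, if it is not a complex multiple of a real linear form.

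\subsection*{Moving $J$ by Monodromy}
The next proof combines two familiar devices: generating the symplectic Lie algebra by transvections, and iterating a linear map with a dominant eigenvalue.

\begin{proposition}\label{pro:cone}
Let $Z$ be non-real and let $K\subset H^2$ be a non-empty open cone. Then there is $\gamma\in\Gamma$ with $Z(\gamma\,\pt)\neq0$ and $J(Z\circ\gamma)\in K$.
\end{proposition}

\begin{proof}
For an alternating form $\omega$ on $H$, define $j(\omega)\in H^2$ by $j(\omega)\cdot c=\omega(\pt,c)$. Put $\omega_Z(a,b)=\Im\big(Z(a)\overline{Z(b)}\big)$. If $j(\omega_Z)\neq0$, then $Z(\pt)\neq0$ and $J(Z)=j(\omega_Z)/|Z(\pt)|^2$. So we must find a non-zero vector $j(\gamma^*\omega_Z)$ in $K$.

We first show that some $j(\gamma^*\omega_Z)$ is non-zero. Let $\mathcal W$ be the space of forms $\omega$ with $j(\gamma^*\omega)=0$ for all $\gamma\in\Gamma$. It is preserved by $\Gamma$, and hence by the logarithms of the unipotent elements $e^LTe^{-L}$. Up to a scalar these are the operators $\xi_v=\langle v,\cdot\rangle v$ with $v=e^L$, $L\in\Lambda$. We have
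\[
[\xi_v,\xi_w]=\langle v,w\rangle\big(\langle w,\cdot\rangle v+\langle v,\cdot\rangle w\big).
\]
The pairs $(L,L')\in\Lambda^2$ with $\langle e^L,e^{L'}\rangle\neq0$ are Zariski dense in $H^2\times H^2$, and the classes $e^L$ span $H$. These commutators therefore span $\operatorname{Sym}^2H\cong\mathfrak{sp}(H)$, and $\mathcal W$ is preserved by $Sp(H)$. This group is transitive on linearly independent pairs $(a,b)$ with $\langle a,b\rangle=0$, and $(\pt,c)$ is such a pair for $0\neq c\in H^{2n-2}$. So every form in $\mathcal W$ vanishes on all such pairs.

Suppose that $\omega_Z\in\mathcal W$. For $a\notin\ker Z$, the kernel of $\omega_Z(a,\cdot)$ is the hyperplane $\ker Z+\RR a$. It contains $a^\perp$, so it equals $a^\perp$. Thus $\ker Z$ is orthogonal to every $a\notin\ker Z$, which forces $\ker Z=0$. This is impossible since $\dim H\geq4$.

Now let $L\in\Lambda$ have $L^n\neq0$, and let $k\in\ZZ$. As $c_1(X)=0$, we have $\chi(c)=0$ for $c\in H^{2n-2}$. Hence
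\[
e^{kL}T(\pt)=\pt-\kappa e^{kL},\qquad e^{kL}T(c)=c+k(L\cdot c)\,\pt .
\]
Expanding in powers of $k$ gives, for any alternating form $\omega$,
\begin{equation}\label{eq:rho}
j\big((e^{kL}T)^*\omega\big)=\frac{\kappa\, k^nL^n}{n!}\,\rho_L\big(j(\omega)\big)+O(|k|^{n-1}),
\qquad
\rho_L(D):=n\,\frac{D\cdot L^{n-1}}{L^n}\,L-D .
\end{equation}
Let $\mathcal C\subset H^2$ be the closure of the set of positive multiples of the vectors $j(\gamma^*\omega_Z)$. Let $k\to\pm\infty$ in \eqref{eq:rho}. Since $n$ is odd, we see that $\mathcal C$ is preserved by both $\rho_L$ and $-\rho_L$.

Choose $0\neq D\in\mathcal C$. The classes $L^{n-1}$ span $H^{2n-2}$, so we can choose $L\in K\cap\Lambda$ with $L^n\neq0$ and $D\cdot L^{n-1}\neq0$. The map $\rho_L$ has eigenvalue $n-1\geq2$ on $L$, and eigenvalue $-1$ on the hyperplane orthogonal to $L^{n-1}$. Thus $\pm(n-1)^{-m}\rho_L^m(D)$ converge, as $m\to\infty$, to opposite non-zero multiples of $L$. It follows that $L\in\mathcal C$. As $K$ is an open cone, it contains a non-zero vector $j(\gamma^*\omega_Z)$.
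\end{proof}

\subsection*{Limits at the Boundary}
Take co-ordinates $s_1,s_2,\dots$ centered at a point $o\in\cMbar$, in which the boundary is $s_1\cdots s_r=0$. After replacing $s_1,\dots,s_r$ by roots, we may assume that the local monodromies are unipotent. For $i\leq r$ write $s_i=e^{2\pi\tti\tau_i}$ and $y_i=\Im\tau_i$. Put $N=\sum N_i$ and $N^I=N_1^{I_1}\cdots N_r^{I_r}$, and let $Q$ be the polarization. We use two standard results.
\begin{itemize}
\item \emph{The limit mixed Hodge structure} \cite{Schmid,CK}. The Hodge filtration is $\exp(\sum\tau_iN_i)\Psi(s)$, with $\Psi$ holomorphic at $s=0$. The filtration $\Psi(0)$ and the weight filtration of $N$, centered at $n$, form a mixed Hodge structure polarized by $N$. Each $N_i$ is a morphism of type $(-1,-1)$.
\item \emph{The Descent Lemma} \cite{CKS,KK}, applied repeatedly. The image of $N^I$, with the form $(N^Iu,N^Iv)\mapsto\pm Q(u,N^Iv)$, is a mixed Hodge structure centered at $n-|I|$ and polarized by $N$. The sign depends only on $n$ and $|I|$.
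\end{itemize}

\begin{lem}\label{lem:limit}
Suppose that $o$ is not a maximal degeneration. As $s\to0$ with the $\Re\tau_i$ bounded, the line spanned by $Z$ converges to the line spanned by a non-real map $Z_o$.
\end{lem}

\begin{proof}
Let $v(s)$ be a holomorphic generator of $\Psi^n(s)$, and let $V^{p,q}$ be the Deligne splitting of the limit mixed Hodge structure. Then $v(0)$ spans $V^{n,d}$ for some $d$, and $N^d$ maps this line isomorphically to $V^{n-d,0}$. Since $N^n=0$, we have $d<n$. Hence $V^{n-d,0}$ is not a real line. We show that it is the limit.

Let $\cI=\{I:N^Iv(0)\neq0\}$. For $I\in\cI$ the vector $N^Iv(0)$ has type $(n-|I|,d-|I|)$. So $|I|\leq d$, and this vector is primitive in the image of $N^I$. By the Descent Lemma,
\[
Q\big(v(0),N^{d-|I|}N^I\overline{v(0)}\big)
\]
is non-zero, with argument depending only on $|I|$. This has two consequences. Every maximal element of $\cI$ has $|I|=d$. Moreover the vectors $N^Iv(0)\in V^{n-d,0}$, for $I\in\cI$ with $|I|=d$, are positive multiples of one another.

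Next let $I\notin\cI$, and let $\Sigma$ be the locus where $s_i=0$ for all $i$ with $I_i>0$. We claim that $N^Iv$ vanishes on $\Sigma$. At each point of $\Sigma$, the operator $N^I$ is a morphism of the limit mixed Hodge structure at that point. The Hodge filtration there differs from $\Psi(s)$ by an operator commuting with $N^I$. By strictness, the ranks of the maps
\[
N^I\colon\operatorname{Gr}^p_{\Psi(s)}\to\operatorname{Gr}^{p-|I|}_{\Psi(s)}
\]
add up to the rank of $N^I$. Each is lower semicontinuous on $\Sigma$, so each is constant. The Deligne splitting shows that the map with $p=n$ is zero exactly when $N^Iv(s)=0$. This proves the claim.

Put $m(y)=\sum_{I\in\cI}y^I$. We may assume that $y_1\geq\dots\geq y_r$. Given $I\notin\cI$, let $k$ be minimal with $(I_1,\dots,I_k,0,\dots,0)\notin\cI$, and set $I'=(I_1,\dots,I_{k-1},0,\dots,0)\in\cI$. The claim gives $N^Iv(s)=O(e^{-2\pi y_k})$, while $\tau^I=O(y^{I'}y_k^{|I|})$. So $\tau^IN^Iv(s)=o(m(y))$. The same estimate holds for non-maximal $I\in\cI$, because every $y_i$ tends to infinity. Therefore
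\[
\exp\Big(\sum\tau_iN_i\Big)v(s)=\tti^d\sum_{|I|=d}\frac{y^I}{I!}\,N^Iv(0)+o(m(y)).
\]
The sum on the right lies in $V^{n-d,0}$. It involves no cancellation, so its norm is comparable to $m(y)$.
\end{proof}

\begin{thm}\label{thm:general}
Suppose that $n\geq3$ is odd and that (A) and (B) hold.
\begin{itemize}
\item[(a)] At every point of $\cM$ some branch of $J$ is ample. At every boundary point which is not a maximal degeneration, some branch of $J$ has an ample limit.
\item[(b)] Let $\mathcal U\subset\cMbar$ be an open set containing the maximal degenerations. There is a compact subset of the ample cone which contains a value of $J$ at every point of $\cM\setminus\mathcal U$.
\end{itemize}
\end{thm}

\begin{proof}
Let $o\in\cMbar$ be any point other than a maximal degeneration; points of $\cM$ are the case $r=0$. By Lemma~\ref{lem:limit} and Proposition~\ref{pro:cone}, $J(Z_o\circ\gamma)$ is ample for some $\gamma\in\Gamma$. This proves (a). Choose a closed ball about $J(Z_o\circ\gamma)$ inside the ample cone. Every point of $\cM$ close to $o$ has a branch of $J$ in this ball. Finitely many such neighbourhoods cover $\cMbar\setminus\mathcal U$, which proves (b).
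\end{proof}

\begin{rem*}
Proposition~\ref{pro:cone} applies equally to the negative of the ample cone. So every point also has branches on which all areas are negative, and some choice of path is indispensable in Conjecture~\ref{conj}.
\end{rem*}

\section{Example I: Toric Hypersurfaces}\label{sec:I}

\subsection*{Toric Geometry}
Let $n\geq3$ be odd, and let $\Delta\subset\RR^{n+1}$ be a reflexive polytope whose lattice points generate $\ZZ^{n+1}$. Refine the fan over the faces of $\Delta$ to a projective simplicial fan whose rays are generated by the lattice points of $\partial\Delta$. Let $X$ be a general anticanonical hypersurface in the resulting toric variety, and assume that $X$ misses the singular locus. For $n=3$ the last assumption is automatic \cite{Batyrev}, and the condition on lattice points holds whenever $X$ is simply connected \cite{BK}. Let $H$ be the image in $H^\bullet(X;\RR)$ of the cohomology of the toric variety.

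Batyrev's mirror \cite{Batyrev} is a compactification of
\[
Y_w=\{u\in(\CC^\times)^{n+1}:W_w(u)=1\},\qquad W_w(u)=\sum_{b\in\partial\Delta\cap\ZZ^{n+1}}w_bu^b .
\]
Let $\cM$ be the set of $w$, with all $w_b\neq0$, for which $W_w-1$ is non-degenerate with respect to $\Delta$. The lowest weight part of $H^n(Y_w)$ forms a polarized variation of Hodge structure over $\cM$ with $h^{n,0}=1$.

\subsection*{Step 1: The Large Radius Monodromy}
We use Iritani's integral mirror theorem for Batyrev pairs \cite[Theorem~5.7 and \S6]{Iritani}. Near the large radius limit, it identifies the dual of this local system with $H$ in such a way that:
\begin{itemize}
\item the intersection form is $\pm\langle\cdot,\cdot\rangle$, and \eqref{eq:t} is the usual mirror map;
\item multiplication by $e^L$, for $L$ the class of a toric line bundle, is the monodromy of a loop about the large radius limit;
\item for positive $w$, the class $1=\operatorname{ch}(\mathcal O_X)$ corresponds up to sign to the cycle $Y_w\cap\RR_{>0}^{n+1}$.
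\end{itemize}
Thus we are in the situation of Section~\ref{sec:statement}, and (A) holds.

\subsection*{Step 2: The Conifold Monodromy}
Property (B) is a form of Kontsevich's prediction for the conifold monodromy (see \cite{Horja}). It follows from Step~1 by a standard argument, which we recall. The pairs $(w,u)$ with $u$ critical for $W_w$ form a vector bundle over the torus. By generic smoothness, a general $W_w$ has only non-degenerate critical points. The differential in $w$ of the critical value at $u$ is $\sum_bu^b\,dw_b$, and the monomials $u^b$ separate points. Hence the critical values of a general $W_w$ are distinct. Its restrictions to the proper faces of $\Delta$ are also non-degenerate.

Positive $w$ near the large radius limit are Zariski dense, so we may choose one with these properties. On $\RR_{>0}^{n+1}$, in logarithmic co-ordinates, $W_w$ is proper and has positive definite Hessian. The level set $Y_w\cap\RR_{>0}^{n+1}$ is therefore the vanishing cycle of its minimum. The vanishing path is obtained by scaling $w$, with small detours round any other singular fibers. The Picard--Lefschetz formula now gives (B).

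Theorem~\ref{thm:general} yields:

\begin{thm}[Positivity for Toric Hypersurfaces]\label{thm:I}
Conjecture~\ref{conj}(a) holds for $X$, with $J$ ample on $X$. For every open set $\mathcal U\subset\cMbar$ containing the maximal degenerations there is $\epsilon>0$ such that, at each point of $\cM\setminus\mathcal U$, some branch of $J$ is ample and satisfies $J\cdot C\geq\epsilon$ for all curves $C\subset X$. \qed
\end{thm}

\section{Example II: Complete Intersections in Projective Space}\label{sec:II}

Let $X$ be a Calabi--Yau complete intersection of dimension $n\geq2$, with degrees $d_1,\dots,d_r\geq2$. Put $d=\max d_i$. List the fractions $k/d_i$, $0<k<d_i$, as $\alpha_1\leq\dots\leq\alpha_{n+1}$, and write $\alpha=\alpha_1=1/d$. The list is symmetric about $\frac12$, so $\alpha_2\leq\frac12$. Set
\[
a(s)=\prod_{i=1}^{n+1}\frac{\Gamma(\alpha_i+s)}{\Gamma(\alpha_i)\,\Gamma(1+s)} .
\]
Here $\cM=\PP^1\setminus\{0,1,\infty\}$, with co-ordinate $z$. We regard $t$ as a number, namely the complexified area of a line. By \cite{Givental} and Gauss's multiplication formula,
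\[
t=\frac{\varpi_1}{2\pi\tti\,\varpi_0},\qquad
\varpi_0=\sum_{k\geq0}a(k)z^k,\qquad
\varpi_1=\sum_{k\geq0}\big(a'(k)+a(k)\log z\big)z^k .
\]
The \emph{standard branch} is the continuation to the cut plane $0<\arg z<2\pi$, together with its boundary values on the two sides of the cut.

\subsection*{Step 1: Analytic Continuation}
We use the Mellin--Barnes method, as in \cite{CDGP,Horja}. Fix $\sigma\in(-\alpha,0)$ and write
\[
\MB[h](x)=\frac1{2\pi\tti}\int_{\sigma-\tti\infty}^{\sigma+\tti\infty}h(s)\,a(s)\,x^s\,ds .
\]
Put $x=e^{-\pi\tti}z$ and
\[
F=\MB\Big[\frac{-\pi}{\sin\pi s}\Big](x),\qquad G=\MB\Big[\frac{\pi^2\cos\pi s}{\sin^2\pi s}\Big](x).
\]
Stirling's formula gives $a(s)=O(|s|^{-(n+1)/2})$. So both integrals converge absolutely and are continuous for $|\arg x|\leq\pi$. For $|x|<1$, summing the residues on the right gives $F=\varpi_0$ and $G=\pi\tti\varpi_0-\varpi_1$. Hence
\begin{equation}\label{eq:FG}
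t=\frac12+\frac{\tti\,G}{2\pi F}.
\end{equation}

For large $|x|$, move the contour just to the left of the pole at $s=-\alpha$. This expresses $F$ as $x^{-\alpha}$ times a non-zero polynomial in $\log x$, plus an error $O(|x|^{-\alpha-\delta})$ with $\delta>0$. The integrand for $G$ is that for $F$ multiplied by $-\pi\cot\pi s$, which is holomorphic at $-\alpha$. We recover the known limit \cite{CDGP,AGM,KR}
\begin{equation}\label{eq:limit}
t\longrightarrow\frac12+\frac\tti2\cot\pi\alpha\qquad\text{as $x\to\infty$, uniformly for $|\arg x|\leq\pi$.}
\end{equation}

\subsection*{Step 2: Three Non-Negative Periods}
For $z>0$ define the real functions
\[
S_1=\MB[\pi](z),\qquad
S_2=\MB\Big[\frac{-\pi\sin\pi(s+\alpha)}{\sin\pi s}\Big](z),\qquad
S_3=\MB\Big[\frac{\pi^2\sin\pi(s+\alpha)\cos\pi s}{\sin^2\pi s}\Big](z).
\]

\begin{lem}\label{lem:S}
We have $S_1,S_2,S_3\geq0$, and $S_1(z)>0$ for $z>1$.
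\end{lem}

\begin{proof}
Put $g_i=\Gamma(\alpha_i+s)/\Gamma(1+s)$. By the reflection formula, the three products $h(s)a(s)$ are positive multiples of
\[
\prod_{i\geq1}g_i,\qquad
\frac{\Gamma(-s)}{\Gamma(1-\alpha-s)}\prod_{i\geq2}g_i,\qquad
\frac{\Gamma(-s)}{\Gamma(1-\alpha-s)}\,\frac{\Gamma(-s)}{\Gamma(\frac12-s)}\,\frac{\Gamma(\alpha_2+s)}{\Gamma(\frac12+s)}\prod_{i\geq3}g_i .
\]
Since $\alpha_2\leq\frac12$, each factor is either $1$ or of the form
\[
\frac{\Gamma(b\pm s)}{\Gamma(b'\pm s)}=\frac1{\Gamma(b'-b)}\int_0^1u^{b\pm s-1}(1-u)^{b'-b-1}\,du,\qquad b<b',
\]
and these integrals converge on $\Re s=\sigma$. Each product is thus $\int_0^\infty u^s\,d\nu(u)$, where $\nu$ is a multiplicative convolution of positive measures. By Mellin inversion, $S_j(z)$ is the continuous density of $\nu$ with respect to $du/u$, evaluated at $u=1/z$. For $S_1$, each factor has a continuous positive density on $(0,1)$. The density of their convolution is then bounded below by a positive constant on each compact subset of $(0,1)$.
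\end{proof}

\subsection*{Step 3: The Area on the Cut}
Let $z>0$ and $x=e^{-\pi\tti}z$, so that $x^s=e^{-\pi\tti s}z^s$. Define the real functions
\[
E=\MB\Big[\frac{\pi^2}{\sin^2\pi s}\Big](z),\qquad
R=\MB\Big[\frac{-\pi\cos\pi(s+\alpha)}{\sin\pi s}\Big](z).
\]
Comparing integrands, we find
\[
G-\pi\tti F=E,\qquad \Im F=S_1,\qquad e^{-\pi\tti\alpha}F=R-\tti S_2,\qquad E\sin\pi\alpha=\pi R+S_3 .
\]
The last of these is the identity $\sin\pi\alpha=\sin\pi(s+\alpha)\cos\pi s-\cos\pi(s+\alpha)\sin\pi s$.

The function $F$ has no zero for $|\arg x|\leq\pi$. Indeed, the proof of Lemma~\ref{lem:S} gives $a(k)=\int_0^1u^k\,d\nu$ for a positive measure $\nu$. So $F=\int_0^1d\nu(u)/(1+xu)$, which is non-zero for $|\arg x|<\pi$. On the cut, $F>0$ for $z\leq1$, and $\Im F=\pm S_1\neq0$ for $z>1$.

By \eqref{eq:FG} we have $t=\tti E/2\pi F$ on the upper side of the cut, so $2\pi|F|^2J=E\Re F$. Also
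\[
S_1=R\sin\pi\alpha-S_2\cos\pi\alpha,\qquad \Re F=R\cos\pi\alpha+S_2\sin\pi\alpha .
\]
By Lemma~\ref{lem:S}, the first equation gives $R\geq0$, and then the second gives $\Re F\geq0$. Consequently
\begin{equation}\label{eq:key}
\begin{aligned}
2\pi|F|^2\big(J-\tfrac12\cot\pi\alpha\big)\sin\pi\alpha
&=(\pi R+S_3)\Re F-\pi(R^2+S_2^2)\cos\pi\alpha\\
&=S_3\Re F+\pi S_1S_2\;\geq\;0 .
\end{aligned}
\end{equation}

\begin{thm}[The Minimal Area]\label{thm:II}
The standard branch satisfies
\[
J\geq\tfrac12\cot\frac\pi d\qquad\text{for }0\leq\arg z\leq2\pi,
\]
with strict inequality off the cut, and $J$ tends to this bound as $z\to\infty$. Hence Conjecture~\ref{conj}(a) holds for $X$, and Conjecture~\ref{conj}(b) holds if $d>2$.
\end{thm}

\begin{proof}
The function $J$ is harmonic on the cut plane and continuous up to the cut. It satisfies the bound on the upper side by \eqref{eq:key}, and on the lower side because $J(\bar x)=J(x)$. It tends to $+\infty$ at $z=0$, and to the bound at $z=\infty$ by \eqref{eq:limit}. Apply the minimum principle.
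\end{proof}

\begin{rem*}
We used only that the $\alpha_i$ lie in $(0,1)$, are symmetric about $\frac12$, and are at least three in number. So the bound $\frac12\cot\pi\alpha_1$ also holds for the hypergeometric complete intersections in weighted projective spaces.
\end{rem*}

\section{Example III: Four Quadrics in $\PP^7$}\label{sec:III}

Now let $n=3$ and let all $\alpha_i$ equal $\frac12$. The periods solve
\begin{equation}\label{eq:PF}
\theta^4\varphi=z\big(\theta+\tfrac12\big)^4\varphi,\qquad \theta=z\frac{d}{dz}.
\end{equation}
By Theorem~\ref{thm:II}, the standard branch of $J$ tends to zero at infinity. To disprove Conjecture~\ref{conj}(b) we must control all the other branches as well. We do so by a ping-pong argument. Brav and Thomas \cite{BT} used ping-pong on polyhedral cones to prove that the monodromy group of \eqref{eq:PF} is free. We need an estimate on its orbits, and give explicit cones adapted to that purpose.

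\subsection*{Step 1: The Monodromy}
The monodromy is well known \cite{BH,Horja}; we derive it in the form that we need. Let $V$ be the space of real polynomials $f(k)$ of degree at most $3$. For $f\in V\otimes\CC$, let $r_f(w)$ be the rational function $\sum_{k\geq0}f(k)w^k$, which vanishes at infinity. Put
\[
Z_z(f)=-2\pi\tti\,\Res_{s=0}\;r_f(e^{2\pi\tti s})\sum_{l\geq0}a(l+s)z^{l+s}.
\]
By the Frobenius method, this identifies $V\otimes\CC$ with the solution space of \eqref{eq:PF}. Write $z=e^{2\pi\tti\tau}$. We have
\[
-2\pi\tti\Res_{s=0}r_f(e^{2\pi\tti s})e^{2\pi\tti s\tau}=f(-\tau),
\]
because both sides are polynomials in $\tau$ which agree for $-\tau\in\ZZ_{\geq0}$, by the residue theorem in the $w$-plane. It follows that
\begin{equation}\label{eq:near0}
Z_z(f)=\sum_{i=0}^3b_i(z)\,f^{(i)}(-\tau),
\end{equation}
where the $b_i$ are holomorphic at $0$ and $b_0(0)=1$. The clockwise loop about $0$ thus acts by $(Uf)(k)=f(k+1)$.

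If $f(0)=0$, then $Z_z(f)=\int_{\sigma-\tti\infty}^{\sigma+\tti\infty}r_f(e^{2\pi\tti s})a(s)z^s\,ds$. This converges for $|\arg z|<2\pi$, so it is holomorphic at $z=1$. Hence the clockwise loop about $1$, based in $(0,1)$, acts by $Tf=f-f(0)P$ for some $P\in V\otimes\CC$. The product $TU$ is the monodromy of a loop about $\infty$, so all its eigenvalues are $-1$. Thus
\[
(1+w)^4=\det(1-wTU)=(1-w)^4\Big(1+\sum_{k\geq1}P(k)w^k\Big),
\]
which gives $P(k)=\frac83(k^3+2k)$. The monodromy group $\Gamma\subset GL(V)$ is generated by $U$ and $T$. The conjugates $T_j=U^{-j}TU^j$ satisfy
\[
(T_j^mf)(k)=f(k)-m\,f(j)\,P(k-j).
\]

\subsection*{Step 2: Invariant Cones}
Let $\Pi$ be the compact convex set of quadratics $q=q_2k^2+q_1k+q_0$ with
\[
|q_0|\leq\tfrac34,\qquad \max\big(|q_2|,\,2|q_0|\big)-\tfrac32\leq q_1\leq\tfrac34 .
\]
Let $K_0$ be the set of positive multiples of the cubics $k^3+2k+q$ with $q\in\Pi$, and put $K_j=U^{-j}K_0$.

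\begin{lem}\label{lem:pingpong}
If $i\neq j$ and $m\neq0$ are integers, then $T_i^mK_j\subset K_i\cup(-K_i)$.
\end{lem}

\begin{proof}
By translation we may take $i=0$. The map $f(k)\mapsto-f(-k)$ exchanges $K_j$ with $K_{-j}$ and conjugates $T_0$ to its inverse. So we may also take $j=-l$ with $l\geq1$. A monic element of $K_{-l}$ has the form $f=k^3+2k+f_2k^2+f_1k+f_0$, where
\[
f_2=3l+q_2,\qquad f_1=3l^2+2lq_2+q_1,\qquad f_0=l^3+2l+l^2q_2+lq_1+q_0
\]
for some $q\in\Pi$. Note that $f_2>0$, since $|q_2|\leq\frac94$. We claim that the five numbers
\begin{equation}\label{eq:five}
f_0-\tfrac34,\quad 4f_0-f_1-f_2-\tfrac32,\quad 2f_0-f_1-\tfrac32,\quad 2f_0+f_1-\tfrac34,\quad 4f_0+f_1-f_2+\tfrac32
\end{equation}
are non-negative. The quantities
\[
u_1=q_2+q_1+\tfrac32,\qquad u_2=q_1+2q_0+\tfrac32,\qquad u_3=q_0+\tfrac34,\qquad u_4=\tfrac34-q_1
\]
are non-negative on $\Pi$. For $l=1$ the numbers \eqref{eq:five} are
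\[
u_1+u_3,\quad u_1+2u_2,\quad u_2,\quad 4u_1+2u_3+u_4,\quad 5u_1+4u_3+3,
\]
and the claim follows.

For $l\geq2$ it suffices to show that $f_0-f_2$, $2f_0-f_1-\frac32$, and $2f_0+f_1-\frac32$ are non-negative. Each is an affine function of $q$ with linear part $c_2q_2+c_1q_1+c_0q_0$, where $c_2\geq c_1\geq0$ and $c_0\geq0$. It therefore exceeds its value at $(q_2,q_1,q_0)=(-\frac94,\frac34,-\frac34)$ by $c_2u_1+(c_2-c_1)u_4+c_0u_3\geq0$. The three values at that point are
\[
(l-1)(l-2)\big(l+\tfrac34\big),\qquad 2l^3-\tfrac{15}2l^2+10l-\tfrac{15}4,\qquad 2l^3-\tfrac32l^2+l-\tfrac94 .
\]
These are non-negative for $l\geq2$, which proves the claim.

Now $T_0^mf=\lambda(k^3+2k)+f_2k^2+f_1k+f_0$, where $\lambda=1-\frac83mf_0$. Either $\lambda\leq\lambda_-:=1-\frac83f_0\leq-1$, or $\lambda\geq\lambda_+:=1+\frac83f_0$. We must show that $(f_2k^2+f_1k+f_0)/\lambda\in\Pi$. As $\Pi$ is convex and contains $0$, it is enough to treat $\lambda=\lambda_\pm$. For $\lambda_-$, the conditions defining $\Pi$ say exactly that the first four numbers in \eqref{eq:five} are non-negative. For $\lambda_+$ they read
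\[
f_0\leq2f_0+\tfrac34,\qquad f_2-f_1\leq4f_0+\tfrac32,\qquad -f_1\leq2f_0+\tfrac32,\qquad f_1\leq2f_0+\tfrac34,
\]
and these also follow from the claim.
\end{proof}

\subsection*{Step 3: The Orbit of the Flag at Infinity}
Put
\[
p=k^3-\tfrac32k^2+2k-\tfrac34,\qquad e=\tfrac32k^2-\tfrac32k+\tfrac34 .
\]
Direct calculation gives
\begin{equation}\label{eq:pe}
T_0^{-1}p=-Up,\qquad T_0^{-1}e=U(2p-e),
\end{equation}
and shows that $p+\eta e\in K_0$ and $p-\eta e\in K_1$ for $0\leq\eta\leq1$. Hence
\begin{equation}\label{eq:half}
T_0^{-1}(p+\eta e)=-U\big((1-2\eta)p+\eta e\big)\in-K_{-1}\qquad\text{for }0\leq\eta\leq\tfrac13 .
\end{equation}
Call two pairs $(f,g)$ and $(\lambda f,\lambda g+\mu f)$ in $V^2$ \emph{equivalent}, where $\lambda\in\RR^\times$ and $\mu\in\RR$. Equivalent pairs give the same value of $\Im\big(Z_z(g)/Z_z(f)\big)$. Let $\Phi$ be the class of $(p,e)$.

\begin{lem}\label{lem:bounded}
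Every class in $\Gamma\Phi$ contains a pair $(U^jf,U^jg)$ in which $j\in\ZZ$, $f$ is a monic cubic, $\deg g\leq2$, and the coefficients of $f$ and $g$ are bounded by an absolute constant.
\end{lem}

\begin{proof}
Write the class as $U^lT_{i_r}^{m_r}\cdots T_{i_1}^{m_1}\Phi$ with $r$ minimal. The case $r=0$ is clear, so suppose that $r\geq1$. By \eqref{eq:pe} we have $T_0^{-1}\Phi=U\Phi$, and hence $T_1^m\Phi=U^{-1}T_0^{m-1}\Phi$. Powers of $U$ can be moved to the left at the cost of shifting indices, so we may assume that $i_1\neq1$. By minimality the exponents $m_\nu$ are non-zero, adjacent indices are distinct, and $(i_1,m_1)\neq(0,-1)$.

Consider the segment $p+\eta e$, $|\eta|\leq\frac13$. Its image under $T_{i_1}^{m_1}$ lies in $K_{i_1}\cup(-K_{i_1})$. For $i_1\neq0$ this is Lemma~\ref{lem:pingpong}. For $i_1=0$, apply that lemma to the half $\eta\leq0$ with exponent $m_1$, and to \eqref{eq:half} with exponent $m_1+1\neq0$. Applying the lemma to the remaining letters, we see that the whole word maps the segment into $K_j\cup(-K_j)$ for some $j$. The image is connected, so it lies in one of the two cones.

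After translating and rescaling, our class therefore contains a pair $(f,g)$ with $f$ monic and $f\pm\frac13g\in K_0$. The leading coefficients of $f\pm\frac13g$ are positive and add up to $2$. Since $\Pi$ is compact, $f$ and $g$ are bounded. Finally subtract a multiple of $f$ from $g$ to remove its cubic term.
\end{proof}

\subsection*{Step 4: The Estimate}
Let $h(z)=Z_z(e)/Z_z(p)$. Its branches near $z=0$ are $Z_z(\gamma e)/Z_z(\gamma p)$ for $\gamma\in\Gamma$. Take a representative of $\gamma\Phi$ as in Lemma~\ref{lem:bounded}, and put $\zeta=j-\tau$. Then $|\zeta|\geq\Im\tau=\frac1{2\pi}\log|1/z|$. By \eqref{eq:near0}, there is a punctured disc about $0$, independent of $\gamma$, on which
\[
|Z_z(U^jf)|\geq\tfrac12|\zeta|^3,\qquad |Z_z(U^jg)|\leq C|\zeta|^2
\]
for an absolute constant $C$. On this disc every branch of $h$ is finite and satisfies
\begin{equation}\label{eq:h}
|\Im h(z)|\leq\frac{2\pi C}{\log|1/z|}.
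\end{equation}

\begin{thm}[Failure of the Minimal Length Conjecture]\label{thm:III}
Let $X$ be a smooth intersection of four quadrics in $\PP^7$. There are constants $C'$ and $R_0$ such that, for $|z|>R_0$, every branch of the mirror map is finite and satisfies
\[
|J(z)|\leq\frac{C'}{\log|z|}.
\]
In particular Conjecture~\ref{conj}(b) is false for $X$.
\end{thm}

\begin{proof}
The substitution $\varphi(z)\mapsto z^{-1/2}\varphi(1/z)$ preserves \eqref{eq:PF}. So the local monodromy at infinity is a single Jordan block. Its invariant line is spanned by $z^{-1/2}\varpi_0(1/z)$, and its invariant plane by this function and $z^{-1/2}\varpi_1(1/z)$.

Continue $Z$ to a neighbourhood of infinity along a path for which the local monodromy is $TU$. By \eqref{eq:pe}, $(TU)^{-1}$ sends $p$ to $-p$ and $e$ to $2p-e$. Hence $Z(p)$ spans the invariant line, $Z(e)$ lies in the invariant plane, and $h$ changes by $\pm2$ around infinity. It follows that
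\[
h(z)=\pm2\,t(1/z)+\mu
\]
for a constant $\mu\in\CC$. By analytic continuation, every branch of $t(1/z)$ is related in this way to a branch of $h$. Take the standard branch of $t$ and let $z\to0$. Then \eqref{eq:limit} and \eqref{eq:h} show that $\mu$ is real. The theorem now follows from \eqref{eq:h}.
\end{proof}

\subsection*{Conclusions}
The rate in Theorem~\ref{thm:III} is sharp. Here $a(s)$ has a pole of order $4$ at $s=-\frac12$, where $-\pi\cot\pi s=\pi^2(s+\frac12)+\cdots$. So the residue calculation behind \eqref{eq:limit} gives $J\sim3\pi/(2\log|z|)$ on the standard branch.

Since $X$ has Picard rank one, it has no other Calabi--Yau birational model. The point $z=\infty$ is nevertheless a maximal degeneration. C\u ald\u araru, Distler, Hellerman, Pantev, and Sharpe \cite{CDHPS} interpret it as the large radius limit of a non-commutative resolution of a double cover of $\PP^3$. By Theorem~\ref{thm:III}, no continuation of the areas of $X$ is large near that point. A minimal length principle which is valid on all of $\cM$ must therefore allow size to be measured on spaces that are not birational to $X$.

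\end{document}
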